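\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\A}{\mathcal A}
\newcommand{\R}{\mathcal R}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cat}[2]{{\sf N}^{#1}(#2)}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Bijections between the dominant Shi regions\\ of a root system and of its parabolic subsystems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kallipoliti and Tzanaki gave a bijection from $mn+1$ copies of the set of dominant regions of the $m$-Shi arrangement of type $A_{n-1}$ onto the set of such regions of type $C_n$. Under it, each Shi tableau reappears inside the tableaux of its images. They left the type $B$ case open. We settle that case and, more generally, determine all pairs of an irreducible root system and a parabolic subsystem which admit such a bijection for every $m$. The obvious necessary condition, divisibility of the generalized Catalan numbers, turns out to be sufficient. It holds exactly for $A_{n-1}$ and $A_1$ in $B_n$ or $C_n$, for $A_2$ in $D_4$ or $F_4$, and for $A_1$ in $G_2$. All bijections are explicit, and the same results hold for bounded regions. We also show that the surjection of Kallipoliti and Tzanaki is piecewise an orthogonal projection, but is not induced by a single affine map.
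\end{abstract}

\section{Introduction}

Let $\Phi$ be an irreducible crystallographic root system of rank $n$, with degrees $d_1\le\dots\le d_n=h$, and let $m$ be a positive integer. The \emph{generalized Catalan number}
\begin{equation}\label{eq:cat}
\cat m\Phi=\prod_{i=1}^n\frac{mh+d_i}{d_i}
\end{equation}
counts the facets of the generalized cluster complex \cite{FR} and the $m$-divisible noncrossing partitions \cite{Arm}. By a theorem of Athanasiadis \cite{Ath04}, it is also the size of the set $\R^m_+(\Phi)$ of dominant regions of the $m$-Shi arrangement.

Kallipoliti and Tzanaki \cite[Theorem 2.14]{KT16} explained the identity $\cat m{C_n}=(mn+1)\cat m{A_{n-1}}$ by a bijection
\[
\R^m_+(A_{n-1})\times[mn+1]\longrightarrow\R^m_+(C_n).
\]
Their map respects the geometry of the two arrangements. The Shi tableau of the minimal alcove of a region $\R$ occurs as a subtableau in that of each image of $\R$; see \cite[Appendix B]{KT16}. We call a map with this property a \emph{tableau bijection} (Definition \ref{def:tab}).

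Two problems are raised in \cite{KT16}. The first is to find a type $B$ analogue. One had been announced in the extended abstract \cite{KT15}, but the later paper shows that the natural passage from type $C$ to type $B$ tableaux is not injective, and leaves the problem open. The second is to decide whether the resulting surjection $\R^m_+(C_n)\to\R^m_+(A_{n-1})$ comes from an affine projection.

Dominant regions have been encoded in several other ways: by lattice points in a simplex and orbits on a finite torus \cite{CP,So,Ath05,AT,Th}, by core partitions in types $A$ and $C$ \cite{FV,AHJ}, and, for $m=1$, by lattice paths in the classical types \cite{ST}. By composing such encodings one can match the two sets in the type $B$ problem, but this alone says nothing about their tableaux.

Here we ask for which parabolic subsystems $\Psi\subset\Phi$ there is a tableau bijection $\R^m_+(\Psi)\times[Q]\to\R^m_+(\Phi)$ for every $m$. As an example, take $\Psi=A_2$ and $m=1$, so that $\Psi$ has $5$ dominant regions. The systems $D_4$, $F_4$ and $E_8$ have $50$, $105$ and $25080$, so all three are candidates. We shall see that the first two admit tableau bijections for every $m$, whereas the third fails at $m=2$. The complete answer is the following list.
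\begin{equation}\label{eq:list}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|c}
\Phi&\multicolumn{1}{c|}{\Psi}&Q=\cat m\Phi/\cat m\Psi\\\hline
B_n,\ C_n&A_{n-1}&mn+1\\
B_n,\ C_n&A_1\text{, long or short}&\binom{mn+n-1}{n-1}\\
G_2&A_1\text{, long or short}&3m+1\\
D_4&A_2&\binom{3m+2}{2}\\
F_4&A_2\text{, long or short}&(2m+1)(6m+1)
\end{array}
\end{equation}
More precisely, we prove two statements.
\begin{enumerate}
\item[(a)] For each pair in \eqref{eq:list} and each $m$ there is an explicit tableau bijection, both for dominant regions and for bounded dominant regions (Theorem \ref{thm:bij}).
\item[(b)] For every other pair, $\cat m\Psi$ fails to divide $\cat m\Phi$ for some $m$ (Theorem \ref{thm:main}).
\end{enumerate}
The first row of \eqref{eq:list} contains the theorem of \cite{KT16} and the solution of its type $B$ problem. The question about affine projections is answered in Proposition \ref{prop:affine}.

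The rest of this section fixes notation. In Section \ref{sec:bij} we give a criterion, valid in all types, for one Shi tableau to occur inside another, and then construct the bijections type by type. Section \ref{sec:div} shows that the list is complete.

\subsection{Preliminaries}

\paragraph{Root systems.}
We write $\NN=\{0,1,2,\dots\}$, $[Q]=\{1,\dots,Q\}$ and $j_+=\max(j,0)$. The system $\Phi$ spans a Euclidean space $V$ and has Weyl group $W$. Its simple roots $\alpha_1,\dots,\alpha_n$ are numbered as in \cite{Bou}, except that in $G_2$ we take $\alpha_1$ long. In types $B_n$ and $C_n$, where $n\ge2$, we have $\alpha_i=e_i-e_{i+1}$ for $i<n$, and $\alpha_n=e_n$ or $2e_n$ respectively. A \emph{parabolic subsystem} is the subsystem spanned by a nonempty proper subset of the simple roots. Roots of equal length are $W$-conjugate. In $D_4$ and $F_4$, so are subsystems of type $A_2$ with equal root length \cite{Ca}.

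We regard roots as linear functions on $V$. An \emph{affine root} is a function $\alpha+j$ with $\alpha\in\Phi$ and $j\in\ZZ$. Let $\theta=\sum_{i=1}^n\mu_i\alpha_i$ be the highest root, and put $\alpha_0=1-\theta$ and $\mu_0=1$. Then $\sum_{i=0}^n\mu_i\alpha_i=1$ and $\sum_{i=0}^n\mu_i=h$. A \emph{coweight} is a point at which all roots take integer values.

\paragraph{Regions and alcoves.}
The $m$-Shi arrangement consists of the hyperplanes $\alpha=j$ with $\alpha\in\Phi^+$ and $-m<j\le m$. A region is \emph{dominant} if all positive roots are positive on it. The set $\R^m_b(\Phi)$ of bounded dominant regions has size
\begin{equation}\label{eq:bounded}
\prod_{i=1}^n\frac{mh+d_i-2}{d_i}=\bigl|\cat{-m-1}\Phi\bigr|,
\end{equation}
by \cite{Ath04} and the symmetry $d_i+d_{n+1-i}=h+2$. For reducible systems, both counts are products over the components.

The zero sets of all affine roots cut $V$ into \emph{alcoves}. The fundamental alcove is $\A_0=\{\alpha_0>0,\dots,\alpha_n>0\}$. Let $\Omega$ be its stabilizer in the group generated by $W$ and the translations by coweights. This group permutes $\alpha_0,\dots,\alpha_n$ as follows \cite{Bou}.
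\[
\begin{array}{c|l|l}
\Phi&(\mu_0,\dots,\mu_n)&\Omega\\\hline
A_n&(1,\dots,1)&\text{the cyclic rotations}\\
B_n&(1,1,2,\dots,2)&\text{generated by the exchange of $\alpha_0$ and $\alpha_1$}\\
C_n&(1,2,\dots,2,1)&\text{generated by the reversal}\\
D_4&(1,1,2,1,1)&\{1,\ (01)(34),\ (03)(14),\ (04)(13)\}\\
F_4&(1,2,3,4,2)&\text{trivial}\\
G_2&(1,2,3)&\text{trivial}
\end{array}
\]

\section{Dominant regions and tableau bijections}\label{sec:bij}

We treat $\R^m_+$ and $\R^m_b$ together by setting
\[
(\varepsilon,\eta)=(1,0)\ \text{ for }\R^m_+,\qquad(\varepsilon,\eta)=(-1,1)\ \text{ for }\R^m_b .
\]
Thus $\varepsilon=1-2\eta$. The word \emph{region} means an element of the set under consideration. Its \emph{representative alcove} is its minimal alcove, the one nearest the origin, if $\varepsilon=1$, and its maximal alcove if $\varepsilon=-1$. These alcoves exist and are unique \cite{Ath05,AT}.

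\subsection{First viewpoint (Shi tableaux)}

The \emph{Shi tableau} of a dominant alcove $\A$ is the family of integers $k_\alpha(\A)=\fl{\ip y\alpha}$, $\alpha\in\Phi^+$, where $y$ is any point of $\A$.

\begin{definition}\label{def:tab}
Let $\Psi$ be a parabolic subsystem of $\Phi$. A dominant alcove $\A'$ of $\Psi$ is a \emph{restriction} of a dominant alcove $\A$ of $\Phi$ if there is a linear isometry $\iota$ from $\Psi$ onto a $W$-conjugate of $\Psi$ such that
\[
\iota(\gamma)\in\Phi^+\quad\text{and}\quad k_\gamma(\A')=k_{\iota(\gamma)}(\A)\qquad\text{for all }\gamma\in\Psi^+ .
\]
A bijection $\R^m_+(\Psi)\times[Q]\to\R^m_+(\Phi)$, or $\R^m_b(\Psi)\times[Q]\to\R^m_b(\Phi)$, is a \emph{tableau bijection} if, for every pair $(\R,i)$, the representative alcove of $\R$ is a restriction of the representative alcove of the image of $(\R,i)$.
\end{definition}

The tableau of a region has entries $\min(k_\alpha,m)$, so it is inherited in the same way. Geometrically, the orthogonal projection onto the span of $\iota(\Psi)$ carries the image of $(\R,i)$ into $\iota(\R)$.

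\subsection{Second viewpoint (coordinate vectors)}

We use the following result of Athanasiadis \cite[Section 4]{Ath05} for $\varepsilon=1$, and of Athanasiadis and Tzanaki \cite[Section 4]{AT} for $\varepsilon=-1$. Let $w\A_0$ be a dominant alcove, with $w$ in the affine Weyl group, and let $x=w^{-1}(0)$. Then $w\A_0$ is the representative alcove of a region if and only if
\begin{equation}\label{eq:simplex}
m+\varepsilon\alpha_i(x)\ge0\qquad(0\le i\le n).
\end{equation}
It is convenient to allow all coweights $x$ here. Put
\[
Z(\Phi)=\Bigl\{z\in\NN^{n+1}:\ \sum_{i=0}^n\mu_iz_i=mh+\varepsilon\Bigr\}.
\]
Each $z\in Z(\Phi)$ determines a coweight $x$ by the equations $z_i=m+\varepsilon\alpha_i(x)$. Let $\A(z)$ be the dominant alcove in the $W$-orbit of the alcove $\A_0-x$.

\begin{lemma}\label{lem:coord}
The map $z\mapsto\A(z)$ induces a bijection from $Z(\Phi)/\Omega$ onto the set of representative alcoves.
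\end{lemma}

\begin{proof}
For coweights $x,x'$ and $u\in W$, we have $\A_0-x'=u(\A_0-x)$ if and only if the map $y\mapsto u(y-x)+x'$ lies in $\Omega$. So two coweights give the same dominant alcove exactly when they lie in one $\Omega$-orbit. Every dominant alcove $w\A_0$ arises, namely from $x=w^{-1}(0)$. Finally, condition \eqref{eq:simplex} is $\Omega$-invariant.
\end{proof}

We call $z$ a \emph{coordinate vector} of the region containing $\A(z)$. For an affine root $\beta=\sum_{i=0}^nb_i\alpha_i$ we put
\begin{equation}\label{eq:zbeta}
z_\beta=m+\varepsilon\beta(x)=m+\sum_{i=0}^nb_i(z_i-m).
\end{equation}

For the rest of this section $\Psi$ has type $A_{\ell-1}$, and
\[
p=m\ell+\varepsilon .
\]
The regions of $\Psi$ are the rotation classes $[a]$ of vectors $a=(a_1,\dots,a_\ell)\in\NN^\ell$ with sum $p$, where the coordinate of index $0$ is written last. Since $\gcd(\ell,p)=1$, every class has exactly $\ell$ elements.

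\subsection{A criterion for restriction}

A \emph{frame} is a sequence $(\beta_1,\dots,\beta_\ell)$ of affine roots of $\Phi$ with the following properties: each $\beta_j$ is positive on $\A_0$, their sum is $1$, and the linear parts of $\beta_1,\dots,\beta_{\ell-1}$ form a simple system of a $W$-conjugate of $\Psi$, listed along its Dynkin diagram. Rotations and reversals of frames are frames. The last entry is determined by the others, and we often replace it by $*$. The \emph{value} of the frame at $z$ is $(z_{\beta_1},\dots,z_{\beta_\ell})$, a vector with sum $p$.

\begin{lemma}\label{lem:frame}
If a frame has value $a\in\NN^\ell$ at $z\in Z(\Phi)$, then the representative alcove of $[a]$ is a restriction of $\A(z)$.
\end{lemma}

\begin{proof}
Mark the objects attached to $\Psi$ with a prime, and write $\alpha'_\ell=\alpha'_0$. Let $\iota_0$ be the isometry sending $\alpha'_j$ to the linear part of $\beta_j$ for $j<\ell$. Let $\pi:V\to V'$ be the affine map with $\alpha'_j\circ\pi=\beta_j$ for $j<\ell$. Both families sum to $1$, so this also holds for $j=\ell$. Hence $\pi(\A_0)\subseteq\A'_0$, and $\pi(x)$ is the coweight determined by $a$. The linear part of $\pi$ is the adjoint $\iota_0^*$, and therefore
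\begin{equation}\label{eq:proj}
\iota_0^*(\A_0-x)\subseteq\A'_0-\pi(x).
\end{equation}
Choose $u\in W$ and $u'\in W'$ which make $\A_0-x$ and $\A'_0-\pi(x)$ dominant, and put $\iota=u\iota_0u'^{-1}$. Then $\iota^*(\A(z))\subseteq\A'(a)$. For $y\in\A(z)$ and $\gamma\in\Psi^+$ we get $\ip y{\iota\gamma}=\ip{\iota^*y}\gamma>0$. Thus $\iota\gamma\in\Phi^+$, and taking integer parts finishes the proof.
\end{proof}

A \emph{rule} assigns to each region of $\Phi$ one of its coordinate vectors $z$, together with a frame whose value at $z$ is nonnegative. It defines a map $\phi$ to the regions of $\Psi$, sending a region with value $a$ to $[a]$. Let $f(a)$ be the number of regions with value $a$. Then
\begin{equation}\label{eq:fibre}
|\phi^{-1}([a])|=\sum_{a'\text{ a rotation of }a}f(a').
\end{equation}
The rule is \emph{balanced} if this number does not depend on $a$. Our task is to find a balanced rule for each pair in \eqref{eq:list}.

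\subsection{Types $B$ and $C$}\label{sec:BC}

In type $B_n$ the sum $z_0+z_1$ is odd, so each region has a unique coordinate vector with $z_0>z_1$. Put
\[
u=\bigl(\tfrac12(z_0-z_1-1),\,z_1,\dots,z_n\bigr).
\]
In type $C_n$ the sum $z_0+z_n$ is odd, so each region has a unique coordinate vector with $z_n\equiv m\pmod 2$. Put
\[
u=\bigl(\fl{z_0/2},\,z_1,\dots,z_{n-1},\,\fl{z_n/2}\bigr).
\]
We use these coordinate vectors throughout this subsection. In both types they identify the regions with the vectors $u=(u_0,\dots,u_n)\in\NN^{n+1}$ of sum $mn-\eta$.

\begin{proposition}\label{prop:BC}
For $\Phi=B_n$ or $C_n$, and $\Psi$ spanned by $\alpha_1,\dots,\alpha_{n-1}$, the frame $(\alpha_1,\dots,\alpha_{n-1},*)$ gives a balanced rule.
\end{proposition}

\begin{proof}
The value is $(u_1,\dots,u_{n-1},u_0+u_n+1-\eta)$, which is nonnegative. Hence $f(a)=a_n+\eta$, and the sum \eqref{eq:fibre} is $p+n\eta$.
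\end{proof}

Now let $\Psi=A_1$, and put $M=m-\eta$, so that $p=2M+1$. We give the region $[a_1,a_2]$ the \emph{label} $\min(a_1,a_2)\in\{0,\dots,M\}$. A \emph{walk} is an integer sequence $(\tau_1,\dots,\tau_r)$, $r\ge1$, with
\[
\tau_1\ge0,\qquad\tau_{i+1}\ge\tau_i-m,\qquad\tau_r\le M .
\]
Its \emph{pivot} is its first entry which is at most $M$. The next lemma is a rotation argument in the style of the cycle lemma \cite{DM}.

\begin{lemma}\label{lem:walk}
Given a walk of length $r$ with pivot $c$, rotate it so that the pivot comes first, and subtract $c$ from all entries. Call the result $\nu$. Then $\tau\mapsto(\nu,c)$ is a bijection onto the set of pairs with
\[
\nu_1=0,\qquad\nu_{i+1}\ge\nu_i-m,\qquad\nu_r\le m,\qquad0\le c\le M .
\]
In particular, each of $0,\dots,M$ is the pivot of equally many walks of length $r$.
\end{lemma}

\begin{proof}
The pivot is either $\tau_1$ or follows an entry which is at least $M+1\ge m$. So $c\ge0$. If the pivot is $\tau_1$, the conditions on $\nu$ are clear. Otherwise the only new adjacent pair is $(\tau_r,\tau_1)$, for which $\tau_r\le M<\tau_1$, and the new last entry is the predecessor of the pivot, which is at most $c+m$. The inverse map adds $c$ to $\nu$ and moves to the front the longest final segment of entries exceeding $M$. The result is a walk with pivot $c$.
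\end{proof}

\begin{proposition}\label{prop:A1}
For $\Phi=B_n$ or $C_n$, and $\Psi=A_1$ of either length, there is a balanced rule.
\end{proposition}

\begin{proof}
Put $\tau_i=u_n+\dots+u_{n+1-i}-(i-1)m$. This identifies the regions with the walks of length $n$. Write $\bar e_i=e_{n+1-i}$. By \eqref{eq:zbeta},
\[
z_{\bar e_i}=\tau_i\ \text{ in type }B,\qquad z_{2\bar e_i}=2\tau_i+(m\bmod2)\ \text{ in type }C,
\]
and in both types $z_{\bar e_j-\bar e_i}=m+\tau_j-\tau_i$ for $i<j$.

If $\Psi$ is spanned by $\alpha_n$, use the frame $(\bar e_i,*)$ or $(2\bar e_i,*)$, where $\tau_i$ is the pivot. Each region of $A_1$ has exactly one coordinate which is at most $M$, and exactly one of each parity. So the rule is balanced by Lemma \ref{lem:walk}.

Now let $\Psi$ be conjugate to $\{\pm\alpha_1\}$, and encode regions by the pairs $(\nu,c)$. For $i\ge2$, the entries $\nu_1$ and $\nu_i$ come from two positions $i'<i''$ of $\tau$; let $\gamma_i=\bar e_{i''}-\bar e_{i'}\in\Phi^+$. The inverse map of Lemma \ref{lem:walk} shows that
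\begin{equation}\label{eq:gamma}
z_{\gamma_i}=\begin{cases}m-\nu_i&\text{if all of $\nu_i,\dots,\nu_n$ exceed $M-c$},\\ m+\nu_i&\text{otherwise.}\end{cases}
\end{equation}
We use a frame $(\gamma_i,*)$, and show that the labels are equidistributed in each of two cases.

\emph{Case 1: $\nu_i\le-\eta$ for some $i\ge2$.} Choose the first such index $i$, and let $r$ be the last. Fix $c$, $r$ and $\nu_{r+1},\dots,\nu_n$. Then $(m+\nu_2,\dots,m+\nu_r)$ ranges over all walks of length $r-1$. By \eqref{eq:gamma}, $z_{\gamma_i}$ is the pivot of this walk, and Lemma \ref{lem:walk} applies.

\emph{Case 2: $\nu_i\ge1-\eta$ for all $i\ge2$.} Cut the word $(\nu_2,\dots,\nu_n)$ after the last occurrence of its minimum, and repeat on what remains. This gives a unique factorization $w_{1-\eta}\cdots w_m$ in which each $w_s$ is empty, or has minimum $s$ and ends in $s$. The \emph{shape} of $w_s$ is obtained by subtracting $s$ from its entries. The word ascends between consecutive nonempty factors, so permuting the $m+\eta$ shapes gives another valid word.

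List the factors with $s>M-c$ first and the others afterwards, each group in increasing order of $s$. Let $w_s$ be the first nonempty factor in this list, let $j$ be its place in the list, and choose $i$ so that $\nu_i$ is its last entry. If $s>M-c$, then $j=s-M+c$, and by \eqref{eq:gamma} the label is
\[
m-s=c+\eta-j .
\]
If $s\le M-c$, then $j=s-M+c+m+\eta$, and the label is
\[
p-(m+s)=c+\eta-j+(M+1).
\]
In both cases this number lies in $\{0,\dots,M\}$. Fix the reordered list of shapes, and hence $j$. Each $c\in\{0,\dots,M\}$ then gives exactly one region, and these regions take each label once.
\end{proof}

\subsection{Types $G_2$ and $D_4$}

\begin{proposition}\label{prop:G2}
For $\Phi=G_2$, and $\Psi=A_1$ of either length, there is a balanced rule.
\end{proposition}

\begin{proof}
Here $z_0+2z_1+3z_2=6m+\varepsilon$ and $p=2m+\varepsilon$. The two entries of a value $(a,b)$ have opposite parity.

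For short roots, use $(\alpha_2,*)$. The value is nonnegative because $z_2\le p$. The regions with value $(a,b)$ are the solutions of $z_0+2z_1=3b-2\varepsilon$, so $f(a,b)=\fl{3b/2}+1-\varepsilon$. Hence $f(a,b)+f(b,a)=3m+1+\eta$.

For long roots, use $(\alpha_1,*)$ if $z_1\le p$, and $(1-\alpha_0,\alpha_0)$ otherwise. The first frame gives the value $(a,b)$ to
\[
\fl{\frac{6m+\varepsilon-2a}{3}}+1=2m+1-a+\fl{\frac{a+\varepsilon}3}
\]
regions. For the second, put $z_0=p-a$ and $z_1=p+1+t$. The equation becomes $2t+3z_2=K$, where $K=a-2-2\varepsilon$. In particular $a\ge0$. The solutions correspond to the integers $t+z_2$ in $[K/3,K/2]$. For all $K\ge-4$, their number is
\[
\fl{\frac K2}-\left\lceil\frac K3\right\rceil+1=\fl{\frac a2}-\fl{\frac{a+\varepsilon}3}.
\]
So $f(a,b)=2m+1-\lceil a/2\rceil$, and again $f(a,b)+f(b,a)=3m+1+\eta$.
\end{proof}

\begin{proposition}\label{prop:D4}
For $\Phi=D_4$ and $\Psi=A_2$ there is a balanced rule.
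\end{proposition}

\begin{proof}
Here $z_0+z_1+2z_2+z_3+z_4=6m+\varepsilon$ and $p=3m+\varepsilon$. Exactly one of the pairs $(z_0,z_1)$ and $(z_3,z_4)$ has odd sum. We divide the regions into three kinds, and count those of each kind with value $(a,b,c)$.

If the pair with even sum has equal entries, take the unique coordinate vector with $z_3=z_4$ and $z_0>z_1$, and use $(\alpha_1,\alpha_2,*)$. Then $(z_0,z_1,z_2,z_3)$ ranges over the vectors used for $B_3$ in Proposition \ref{prop:BC}. So the value is nonnegative, and the count is $c+\eta$.

Every other region has two coordinate vectors with $z_0<z_1$. They have the same sign of $z_3-z_4$ and opposite parities of $s=z_3+z_4$. Take the one with $s$ odd if $z_3<z_4$, and the one with $s$ even if $z_3>z_4$. For given $z_0<z_1$ and $z_2$, there are then $\fl{(s+1)_+/2}$ choices of $(z_3,z_4)$.

If $z_1+z_2\le p$, use $(\alpha_1,\alpha_2,*)$. The value $(a,b,c)$ requires $z_1=a$, $z_2=b$ and $z_0=a-j$ with $1\le j\le a$. Then $s+1=2(c+\eta)+j$, and the count is
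\[
\sum_{j=1}^a\bigl(c+\eta+\fl{j/2}\bigr)=a(c+\eta)+\fl{a^2/4}.
\]
If $z_1+z_2>p$, use $(\alpha_0,\alpha_2,*)$. The value is nonnegative because $2(z_0+z_2)<6m+\varepsilon\le2p+1$. Now $z_0=a$, $z_2=b$ and $z_1>a+c$, the last condition being equivalent to $s+1\le c-\varepsilon$. The count is
\[
\sum_{j=0}^{c-\varepsilon}\fl{j/2}=\fl{(c-\varepsilon)^2/4}.
\]
We have $\fl{c^2/4}+\fl{(c-\varepsilon)^2/4}=c(c-\varepsilon)/2$. Therefore the sum \eqref{eq:fibre} is
\[
p+3\eta+\eta p+(ab+bc+ca)+\frac{a^2+b^2+c^2-\varepsilon p}2=p+3\eta+\eta p+\frac{p(p-\varepsilon)}2,
\]
which does not depend on $(a,b,c)$.
\end{proof}

\subsection{Type $F_4$}

The same counting lemma serves for both root lengths. Put
\[
g(X,Y)=XY+\fl{(Y-X)_+^2/3}.
\]

\begin{lemma}\label{lem:count}
Let $\lambda\in\{1,2\}$. Consider the tuples $(b,c,r,s,t)\in\ZZ^2\times\NN^3$ with $b\ge\eta$ and
\begin{equation}\label{eq:rst}
r+2s+3t=\lambda(b+2c)-3 .
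\end{equation}
If $t<\lambda c$, put $(b',c')=(b,c)$. If $t\ge\lambda c$, define $b'$ and $c'$ by
\[
\lambda b'=2s+2t+2-\lambda c,\qquad\lambda c'=r+t+1 .
\]
Then $b'$ and $c'$ are integers, both at least $\eta$, with $b'+c'=b+c$. Every pair of integers $b',c'\ge\eta$ comes from exactly $g(\lambda b',\lambda c')$ tuples.
\end{lemma}

\begin{proof}
In the first case $c\ge1$. In the second, $b'$ is an integer because $\lambda\mid2$, equation \eqref{eq:rst} gives $b'+c'=b+c$, and both $b'$ and $c'$ are positive.

Put $T(j)=\fl{j_+^2/3}$ and $U(j)=\fl{j_+^2/4}$. The equation $t+v+2s=j-2$ has $U(j)$ solutions in $\NN^3$. The solutions of $r+2s+3t=j-3$ are the partitions of $j-3$ into parts at most $3$. Their number is the integer nearest to $j_+^2/12$, which is $P(j)=T(j)-U(j)$.

Fix $X=\lambda b'$ and $Y=\lambda c'$. The first case contributes $P(X+2Y)-P(X-Y)$ tuples. In the second case put $v=t-\lambda c$, so that $t+v+2s=X-2$ and $t<Y$. Conversely, each such $(t,v,s)\in\NN^3$ comes from exactly one tuple, given by
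\[
r=Y-1-t,\qquad c=(t-v)/\lambda,\qquad b=b'+c'-c .
\]
Here $c$ is an integer since $t-v\equiv X\pmod2$, and $b>b'$ since $c<c'$. So the second case contributes $U(X)-U(X-Y)$ tuples. Finally,
\[
T(X+2Y)=2XY+Y^2+T(X-Y)+T(Y-X),\qquad U(X+2Y)=XY+Y^2+U(X),
\]
so the two contributions add up to $XY+T(Y-X)$.
\end{proof}

Suppose that $a+b+c=q$ is not divisible by $3$. Then exactly two of the differences $a-b$, $b-c$, $c-a$ are not divisible by $3$. Summing over the six permutations of $(a,b,c)$, we obtain
\begin{equation}\label{eq:six}
\begin{split}
\sum g(\lambda b,\lambda c)&=2\lambda^2(ab+bc+ca)+\frac{\lambda^2\bigl((a-b)^2+(b-c)^2+(c-a)^2\bigr)-2}3\\
&=\tfrac23(\lambda^2q^2-1).
\end{split}
\end{equation}

\begin{proposition}\label{prop:F4}
For $\Phi=F_4$, and $\Psi=A_2$ of either length, there is a balanced rule.
\end{proposition}

\begin{proof}
We add $\eta$ to each entry of a value and call the result the \emph{shifted value}. Its entries must be at least $\eta$, and their sum is $q=3m+1+\eta$. The regions are the solutions of
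\begin{equation}\label{eq:F4}
z_0+2z_1+3z_2+4z_3+2z_4=12m+\varepsilon=4q-3-6\eta .
\end{equation}
Put $Q=(4q^2-1)/3$. We first give rules for which the sum of $f$ over the six permutations of any value is $2Q$.

\emph{Short roots.} Put
\[
a=z_3+\eta,\quad b=z_4+\eta,\quad c=q-a-b,\quad(r,s,t)=(z_0,z_1,z_2).
\]
Then \eqref{eq:F4} becomes \eqref{eq:rst} with $\lambda=2$. Use the frame
\[
(\alpha_3,\alpha_4,*)\ \text{ if }t<2c,\qquad(\alpha_3,\ \alpha_1+\alpha_2+\alpha_3+\alpha_4,\ *)\ \text{ if }t\ge2c .
\]
By \eqref{eq:zbeta}, the middle entry of the shifted value of the second frame is
\[
z_1+z_2+z_3+z_4-3m+\eta=s+t+1-c .
\]
So in both cases the shifted value is $(a,b',c')$, in the notation of Lemma \ref{lem:count}. By that lemma and \eqref{eq:six}, the sum over the six permutations is $2Q$.

\emph{Long roots.} The sum $z_0+z_2$ is odd. Consider first the regions with $z_2=z_0+2t+1$, $t\ge0$. Put
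\[
a=z_0+\eta,\quad b=z_1+\eta,\quad c=q-a-b,\quad(r,s)=(z_4,z_3).
\]
Then \eqref{eq:F4} becomes \eqref{eq:rst} with $\lambda=1$. Use the frame
\[
(\alpha_0,\alpha_1,*)\ \text{ if }t<c,\qquad(\alpha_0,\ \alpha_1+\alpha_2+2\alpha_3,\ *)\ \text{ if }t\ge c .
\]
The middle entry of the shifted value of the second frame is
\[
z_1+z_2+2z_3-3m+\eta=2s+2t+2-c .
\]
Again the shifted value is $(a,b',c')$, and these regions contribute $\frac23(q^2-1)$ to the sum.

The remaining regions have $z_0=z_2+2t+1$, $t\ge0$. Let $\beta=1-\alpha_1-2\alpha_2-2\alpha_3$. By \eqref{eq:zbeta} and \eqref{eq:F4},
\[
z_\beta+z_1+2z_2+2z_3=6m+\varepsilon,\qquad z_\beta+\eta=t+z_4+1 .
\]
Thus $(z_\beta,z_1,z_2,z_3)$ lies in $Z(B_3)$, and each vector of $Z(B_3)$ comes from $z_\beta+\eta$ regions. Use $(\alpha_1,\alpha_2,*)$ if $z_1<z_\beta$, and $(\beta,\alpha_2,*)$ if $z_\beta<z_1$. The shifted value is $(a,b,c)$ exactly when, for some $j\ge0$,
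\[
\{z_1+\eta,\ z_\beta+\eta\}=\{a,\ a+2j+1\},\qquad z_2+\eta=b,\qquad j+z_3+1=c .
\]
Its entries are at least $\eta$, and it occurs $\sum_{j=0}^{c-1}(2a+2j+1)=2ac+c^2$ times. These regions contribute $2q^2$, so the total is $2q^2+\frac23(q^2-1)=2Q$.

\emph{Balancing.} Take either of the two rules. If two entries of a value are equal, its six permutations run twice through its three rotations, so its fibre has $Q$ elements. Otherwise the permutations form two classes, exchanged by reversal, whose fibres have $2Q$ elements together. Reversing the frame of a region moves it from one of these fibres to the other. Order the $2Q$ regions lexicographically by $z$. Orient the frames so that the first $Q$ regions map to the class containing the increasing arrangement, and the last $Q$ to the other class. The resulting rule is balanced.
\end{proof}

\subsection{The bijections}

\begin{theorem}\label{thm:bij}
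Let $(\Phi,\Psi)$ be a pair in \eqref{eq:list}, let $m\ge1$, and let $\phi$ be the map given by the balanced rule above. Send $(\R,i)$ to the $i$-th element of $\phi^{-1}(\R)$, in the lexicographic order of the chosen coordinate vectors. For $\varepsilon=1$ and $\varepsilon=-1$ respectively, this gives tableau bijections
\[
\R^m_+(\Psi)\times[Q]\longrightarrow\R^m_+(\Phi)\qquad\text{and}\qquad\R^m_b(\Psi)\times[Q_b]\longrightarrow\R^m_b(\Phi).
\]
Here $Q=Q(m)$ is the polynomial listed in \eqref{eq:list}, and $Q_b=|Q(-m-1)|$.
\end{theorem}

\begin{proof}
By Propositions \ref{prop:BC}, \ref{prop:A1}, \ref{prop:G2}, \ref{prop:D4} and \ref{prop:F4}, all fibres of $\phi$ have the same size. This size is $Q$ or $Q_b$ by \eqref{eq:cat} and \eqref{eq:bounded}. The tableau property is Lemma \ref{lem:frame}.
\end{proof}

We now compare the rule of Proposition \ref{prop:BC}, for $\varepsilon=1$, with \cite{KT16}. In type $C_n$, the condition $z_n\equiv m\pmod 2$ says that $x\in\ZZ^n$, and $x$ is then the first half of the level vector used there. The shift in \cite[Proposition 2.11]{KT16} rotates the vector
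\[
(m+x_1-x_2,\ \dots,\ m+x_{n-1}-x_n,\ m+1-x_1+x_n),
\]
which is the value of our frame. So $\phi$ is the surjection of \cite[Corollary 2.15]{KT16}.

Matching the regions of $C_n$ and $B_n$ which have the same vector $u$ gives a correspondence between minimal alcoves of the kind sought in \cite{KT16}. It keeps the type $A$ subtableau, and on coweights it is the translation
\[
x\longmapsto x-\lceil m/2\rceil(1,\dots,1).
\]

\begin{example}
Let $n=4$ and $m=3$. The running example of \cite{KT16} is the type $C_4$ region with $x=(2,-3,-2,1)$. It has $z=(0,8,2,0,5)$ and $u=(0,8,2,0,2)$, and it lies over $[8,2,0,3]$. The matching region of type $B_4$ has $z=(9,8,2,0,2)$ and $x=(0,-5,-4,-1)$. Since $(0.4,0.3,0.2,0.1)\in\A_0$, its minimal alcove contains $y=(5.3,4.2,1.1,0.4)$. The integers $\fl{y_i-y_j}$, $i<j$, form the tableau
\[
\begin{matrix}4&4&1\\3&3\\0\end{matrix}
\]
which is the type $A_3$ tableau of that example.
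\end{example}

\begin{proposition}\label{prop:affine}
Let $n\ge2$ and $m\ge1$, and let $\phi:\R^m_+(C_n)\to\R^m_+(A_{n-1})$ be the surjection above.
\begin{enumerate}
\item[\rm(i)] Each region $\R$ is carried into $\phi(\R)$ by a signed permutation of the coordinates, depending on $\R$, followed by the orthogonal projection along $(1,\dots,1)$.
\item[\rm(ii)] There is no affine map $F$ with $F(\R)\subseteq\phi(\R)$ for all $\R$.
\end{enumerate}
\end{proposition}

\begin{proof}
For our frame, the map $\iota_0^*$ in \eqref{eq:proj} is the projection along $(1,\dots,1)$, which commutes with permutations. This proves (i) for the minimal alcove. It follows for the whole region, because each hyperplane $\gamma=j$, with $\gamma\in\Psi^+$ and $0\le j\le m$, pulls back to a hyperplane which does not meet $\R$.

For (ii), fix $0.1>\xi_3>\dots>\xi_n>0$ and consider the points
\[
(0.4,\,0.1,\,\xi_3,\dots,\xi_n),\qquad(0.65,\,0.4,\,\xi_3,\dots,\xi_n),\qquad(0.9,\,0.7,\,\xi_3,\dots,\xi_n).
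\]
They lie in the dominant alcoves given by $x=0$, $e_2$ and $e_1+e_2$ respectively, all of which satisfy \eqref{eq:simplex}. The first and third lie over $[m,\dots,m,m+1]$. The second does not, since its value has an entry $m-1$. But the second point is the midpoint of the other two, and regions are convex.
\end{proof}

\section{Divisibility of generalized Catalan numbers}\label{sec:div}

It remains to show that no pair is missing from \eqref{eq:list}. For this $\Psi$ need not be a subsystem of $\Phi$.

\begin{proposition}\label{prop:div}
Let $\Phi$ be irreducible of rank $n$, and let $\Psi$ be any crystallographic root system of rank $r$, where $1\le r<n$. Suppose that $Q(m)=\cat m\Phi/\cat m\Psi$ is an integer for all integers $m\ge1$, or for all integers $m\le-2$. Then the types of $\Phi$ and $\Psi$ form a pair in \eqref{eq:list}.
\end{proposition}

\begin{proof}
Write $Q$ as a polynomial with rational coefficients plus a rational function tending to $0$. At the given integers the second summand has bounded denominators, so it vanishes identically. Thus $Q$ is a polynomial. By finite differences, it takes integer values on all of $\ZZ$.

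The multiplicity of $-1$ as a zero of $\cat m\Psi$ is the number of components of $\Psi$. Hence $\Psi$ is irreducible. Comparing the other zeros, we see that the \emph{ratios} $d_i/h$ of $\Psi$ form a submultiset of those of $\Phi$. Moreover $|Q(-1)|=\kappa(\Phi)/\kappa(\Psi)$ is a positive integer, where $\kappa(\Phi)=\prod_{i<n}(h-d_i)/d_i$ takes the following values.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccccc}
&A_n&B_n,C_n&D_n\ (n\ge4)&E_6&E_7&E_8&F_4&G_2\\\hline
\kappa&\frac1n&1&\frac{n-2}n&\frac76&\frac{16}7&\frac{11}2&\frac52&2
\end{array}
\]
In every type $r\kappa(\Psi)$ is an integer; it is Chapoton's number of reflections of full support \cite{Ch}. So $r\kappa(\Phi)$ is an integer as well. As $r<n$, this excludes $\Phi=A_n,E_6,E_7$. For $G_2$ only $A_1$ is possible, and for $F_4$ the table leaves only $A_2$.

\emph{Type $E_8$.} The table leaves $A_2$, $A_4$, $A_6$ and $D_4$. For $m=1$ the last three have Catalan numbers $42$, $429$ and $50$, none of which divides $25080$. Also $\cat2{A_2}=12$ does not divide $\cat2{E_8}=31\cdot34\cdot37\cdot39$.

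\emph{Type $D_n$.} Here $n\mid2r$, so $n=2r$ and $\kappa(\Phi)=(r-1)/r$. Since $\kappa(\Psi)\le\kappa(\Phi)<1$, the system $\Psi$ is $A_r$, or $D_r$ with $r\ge4$. The latter would give $|Q(-1)|=(r-1)/(r-2)$, which is not an integer. The system $A_r$ has the ratio $r/(r+1)$, whereas all ratios of $D_{2r}$ are multiples of $1/(2r-1)$. So $r+1$ divides $2r-1$. This forces $r=2$, which is the pair $(D_4,A_2)$.

\emph{Types $B_n$ and $C_n$.} The table leaves types $A$, $B$, $C$ and $D_4$. The ratios of $\Phi$ are the distinct numbers $j/n$, $j\in[n]$. This excludes $D_4$, which has a repeated ratio. If $\Psi$ is $A_{\ell-1}$ with $\ell\ge3$, or $B_\ell$ or $C_\ell$ with $\ell\ge2$, then the ratio $(\ell-1)/\ell$ shows that $n=d\ell$ for an integer $d$. When $d=1$ we have $\Psi=A_{n-1}$, since $r<n$. Suppose that $d\ge2$. Then
\[
Q(m)=\prod_{j\in J}\frac{mn+j}j ,
\]
where $[n]\setminus J$ consists of multiples of $d$ and contains $j_0=d\lceil\ell/2\rceil$. Note that $n/2\le j_0\le2n/3$.

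There is a prime $s$ with $2n/3<s<n$. For $n\ge38$ this follows from Nagura's theorem \cite{Na} that the interval $(y,6y/5)$ contains a prime whenever $y\ge25$. For composite $n\le37$, one of $3,5,7,11,17,23,31$ serves. The prime $s$ does not divide $n$. It is not a multiple of $d$, because $1<d<s$, so $s\in J$. Also $j_0$ is the only element of $[n]$ in its class modulo $s$. Choose $m$ with $mn\equiv-j_0\pmod s$. Then $s$ divides the denominator of the product but none of the factors $mn+j$, $j\in J$. This contradicts $Q(m)\in\ZZ$.
\end{proof}

Together with Theorem \ref{thm:bij}, this gives the main result.

\begin{theorem}\label{thm:main}
For an irreducible crystallographic root system $\Phi$ and a parabolic subsystem $\Psi$, the following are equivalent.
\begin{enumerate}
\item[\rm(i)] $\cat m\Psi$ divides $\cat m\Phi$ for every $m\ge1$.
\item[\rm(ii)] For every $m\ge1$ there are an integer $Q$ and a tableau bijection $\R^m_+(\Psi)\times[Q]\to\R^m_+(\Phi)$.
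\item[\rm(iii)] For every $m\ge1$ there are an integer $Q_b$ and a tableau bijection $\R^m_b(\Psi)\times[Q_b]\to\R^m_b(\Phi)$.
\item[\rm(iv)] The pair $(\Phi,\Psi)$ appears in \eqref{eq:list}.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:bij}, (iv) implies (ii) and (iii). Clearly (ii) implies (i). By Proposition \ref{prop:div} and \eqref{eq:bounded}, each of (i) and (iii) implies (iv).
\end{proof}

The balanced rules above are built type by type. We do not know a proof that (i) implies (ii) which avoids the classification.

\end{document}
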